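# Sharp Capacity Asymptotics for the AWGN Channel with a $(\sigma,\rho)$-Power Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the AWGN channel whose transmitter harvests energy $\rho$ per symbol and has a battery of size $\sigma$. Jog and Anantharam showed that, as the noise power $\nu$ tends to $0$, the capacity is $v(\sigma,\rho)-\frac12\log 2\pi e\nu+o(1)$, where $v$ is the growth rate of the volume of the set of admissible codewords. They obtained no rate for the error when $\sigma>0$. We show that the error is asymptotic to $\alpha_*s(\sigma,\rho)\sqrt\nu$ for every $\sigma$. Here $s$ is the surface-to-volume ratio of that set per dimension, and $\alpha_*$ is a universal constant. At high noise we find the first term of the capacity that depends on the battery. We also prove that the loss relative to an infinite battery is within absolute constant factors of $\rho^6(\rho+\nu)^{-4}(\rho+\sigma)^{-2}$ for all values of the three parameters. Finally, we extend McKellips' bound to all convex bodies, which improves the intrinsic volume bound of Jog and Anantharam.

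## 1 Introduction

The additive white Gaussian noise (AWGN) channel with noise power $\nu>0$ produces the outputs
$$Y_i=X_i+\sqrt\nu\,Z_i,$$
where the $Z_i$ are i.i.d. standard normal and independent of the input. Shannon [1] found its capacity under an average power constraint, and Smith [2] described the optimal input under a peak constraint. Jog and Anantharam [3] studied the following intermediate constraint as a model of energy harvesting.

**Definition.** A *window* is a nonempty set of consecutive indices. For $\sigma\ge0$ and $\rho>0$, let $\mathcal S_n=\mathcal S_n(\sigma,\rho)$ be the set of $x\in\mathbb R^n$ such that
$$\sum_{i\in I}x_i^2\le\sigma+|I|\rho\qquad\text{for every window } I.$$

These are the codewords available to a transmitter that gains energy $\rho$ per symbol and starts with a full battery of size $\sigma$. We write $C$ for the capacity under this constraint, and use natural logarithms. We first recall what is known.

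**No battery.** When $\sigma=0$, the constraint is $|x_i|\le A=\sqrt\rho$. McKellips [4] proved that $C\le\log(1+2A/\sqrt{2\pi e\nu})$; see also [5]. Recently Fan, Zou, Gao and Wang [6] proved that
$$C=\log\frac{2(A+\alpha_*\sqrt\nu)}{\sqrt{2\pi e\nu}}+O\big(e^{-c(A^2/\nu)^{1/3}}\big)\qquad(\nu\to0),\tag{1.1}$$
where $\alpha_*$ is the value of a variational problem on the half-line.

**Infinite battery.** Ozel and Ulukus [7] showed that the capacity is then $\frac12\log(1+\rho/\nu)$. We denote the loss due to a finite battery by
$$\Delta=\tfrac12\log(1+\rho/\nu)-C.$$

**Finite battery.** Let $V_n=\mathrm{Vol}(\mathcal S_n)$, and let $\mu_j$ denote the $j$-th intrinsic volume. It is shown in [3] that the limits
$$v=\lim_n\frac1n\log V_n,\qquad \Lambda(\tau)=\lim_n\frac1n\log\sum_{j=0}^n\mu_j(\mathcal S_n)e^{j\tau}$$
exist, that $\log2\sqrt\rho\le v\le\frac12\log2\pi e\rho$, and that
$$\frac12\log\Big(1+\frac{e^{2v}}{2\pi e\nu}\Big)\le C\le\sup_{0\le\theta\le1}\Big[-\Lambda^*(1-\theta)-\frac{1-\theta}2\log2\pi e\nu+\frac\theta2\log\frac1\theta\Big].\tag{1.2}$$
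Here $\Lambda^*$ is the convex conjugate of $\Lambda$, and its domain is $[0,1]$. The concluding theorem of [3] gives
$$C=v-\tfrac12\log2\pi e\nu+o(1)\quad(\nu\to0),\qquad\qquad\Delta=O(\nu^{-4})\quad(\nu\to\infty).\tag{1.3}$$
(In the high noise series of the arXiv version, $\rho/\nu$ should be read as $\sqrt{\rho/\nu}$.)

Later work includes constant-gap approximations for random energy arrivals [8], sphere packing bounds for vector channels [9], and volume-based lower bounds for other constraints [10]. We know of no improvement of (1.3) for $\sigma>0$. Our results are as follows.

### 1.1 Upper bound on capacity

**Theorem 3.1.** *If $X$ takes values in a compact convex set $K\subset\mathbb R^n$, then*
$$I(X;Y)\le\log\sum_{j=0}^n\mu_j(K)(2\pi e\nu)^{-j/2}.$$
*In particular, $C\le\Lambda(-\frac12\log2\pi e\nu)$ for all $\sigma,\rho,\nu$.*

By convex duality, this is the upper bound in (1.2) with the nonnegative term $\frac\theta2\log\frac1\theta$ deleted. For an interval it is McKellips' bound. Mourtada's formula for minimax regret [11] gives the weaker inequality with $2\pi\nu$ in place of $2\pi e\nu$.

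### 1.2 Capacity at low noise

Let $A_n$ be the surface area of $\mathcal S_n$. In Section 4 we show that
$$s=s(\sigma,\rho)=\lim_n\frac{A_n}{nV_n}$$
exists and is positive, and we express it through exponentially convergent series.

Let $\varphi$ be the standard normal density and $\eta(u)=u-u\log u$. A *profile* is a Lipschitz function $w\ge0$ that vanishes on $(-\infty,0]$ and equals $1$ near $+\infty$. Set
$$\mathcal J(g)=\int_{\mathbb R}\big(\eta(g(r))-\mathbf 1_{r>0}\big)\,dr,\qquad\alpha_*=\sup_{w\text{ a profile}}\mathcal J(w*\varphi).$$
Then $0<\alpha_*\le\sqrt{\pi e/2}$. Our main result is the following.

**Theorem 5.1.** *For every $\sigma\ge0$ and $\rho>0$, as $\nu\to0$,*
$$C=v(\sigma,\rho)-\tfrac12\log2\pi e\nu+\alpha_*\,s(\sigma,\rho)\sqrt\nu+o(\sqrt\nu).$$

The functional $\mathcal J$ and the bounds on $\alpha_*$ appear in [6]. Since $s(0,\rho)=1/A$, our constant is the one in (1.1), and for $\sigma=0$ that result is stronger than ours. The new case is $\sigma>0$, where the constraint has infinite memory and curved faces of unbounded length. Our proof uses no result from [6].

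### 1.3 The cost of a finite battery

**Theorem 6.1.** *There is an absolute constant $c_0$ such that, for all $\sigma\ge0$ and $\rho,\nu>0$,*
$$\frac1{128}\,\frac{\rho^6}{(\rho+\nu)^4(\rho+\sigma)^2}\le\Delta\le c_0\,\frac{\rho^6}{(\rho+\nu)^4(\rho+\sigma)^2}.$$

At high noise we also identify the constant. Call a stationary process $(B_i)$ *$a$-admissible* if $0\le B_i\le a$ and $B_i-B_{i-1}\ge-1$. With $\kappa_j=\mathbb E[(B_0-B_{-1})(B_j-B_{j-1})]$, put
$$Q(B)=\frac{(\kappa_0-2)^2}{48}+\frac18\sum_{j\ge1}\kappa_j^2,\qquad\beta(a)=\inf_{B\ a\text{-admissible}}Q(B).$$

**Theorem 7.1.** *For every $\sigma\ge0$ and $\rho>0$, as $\nu\to\infty$,*
$$C=\tfrac12\log(1+\rho/\nu)-\beta(\sigma/\rho)\,(\rho/\nu)^4+o(\nu^{-4}).$$

The value $\beta(0)=1/12$ agrees with the expansion for $\sigma=0$ in [3]. By Theorem 6.1, $\beta(a)$ is positive and of order $(1+a)^{-2}$.

## 2 Channel Capacity

All four theorems are invariant under rescaling, so **we take $\rho=1$ from now on**. Write $t=\sqrt\nu$, and let $\varphi_t$ be the density of $tZ$ in any dimension. For a bounded Borel set $F\subset\mathbb R^n$, let $M(F)$ be the supremum of $e^{h(X+tZ)}$ over inputs $X$ with values in $F$. The $n$-letter formula of [3, Theorem 2.1] reads
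$$C=\lim_n\frac1n\log M(\mathcal S_n)-\frac12\log2\pi e\nu.\tag{2.1}$$

If $p$ is a density with entropy $h$, then $\int\eta(\lambda p)=\lambda(1+h-\log\lambda)$. This has maximum $e^h$, at $\lambda=e^h$. Therefore
$$M(F)=\sup_\xi\int\eta(\xi*\varphi_t),\tag{2.2}$$
where $\xi$ ranges over finite positive measures on $F$. Measures of mass at most $M(F)$ suffice. The same normalization is used in [6].

The function $\eta$ is concave and subadditive, and $\eta\le\eta(1)=1$. On bounded intervals it is Hölder continuous with exponent $1/2$. The function $M$ is monotone, and it satisfies
$$M(F)\ge\mathrm{Vol}(F),\qquad M(F\cup F')\le M(F)+M(F'),\qquad M(F\times F')=M(F)M(F').\tag{2.3}$$
The first relation follows from the uniform input, the second from (2.2), and the third from subadditivity of entropy. The second is the familiar bound for a sum of channels [12].

A *half-line mixture* is a finite-valued function $g=\zeta*\varphi$, where $\zeta$ is a positive measure on $[0,\infty)$. For such a function, $g(r)e^{r^2/2}$ is nondecreasing.

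**Lemma 2.1.** *Let $u$ be a unit vector, and let $\xi$ be a finite measure on the half-space $\{z:\langle z-x,u\rangle\ge0\}$. Then $r\mapsto(\xi*\varphi_t)(x+tru)$ is a half-line mixture.*

*Proof.* The kernel $\varphi_t(x+tru-z)$ equals $\varphi(r-\langle z-x,u\rangle/t)$ times a bounded positive factor that does not depend on $r$. ∎

## 3 Upper-bounding capacity

**Theorem 3.1.** *For compact convex $K\subset\mathbb R^n$, we have $M(K)\le\sum_{j=0}^n\mu_{n-j}(K)(2\pi e\nu)^{j/2}$.*

Dividing by $(2\pi e\nu)^{n/2}$ gives the form stated in the introduction. We need a one-dimensional inequality.

**Lemma 3.2.** *For every half-line mixture $g$ and every $j\ge1$,*
$$\int_0^\infty\eta(g(-r))\,r^{j-1}dr\le e^{j/2}\int_0^\infty e^{-r^2/2}r^{j-1}dr.$$

*Proof.* Apply $\eta(u)\le e^b-bu$ with $b=b(r)=(j-r^2)/2$. It remains to show that $\int_0^\infty b(r)g(-r)r^{j-1}dr\ge0$. Write $g(-r)=e^{-r^2/2}\psi(r)$, with $\psi$ nonincreasing. Since $\int_0^\infty b\,e^{-r^2/2}r^{j-1}dr=0$, we may replace $\psi(r)$ by $\psi(r)-\psi(\sqrt j)$. This difference has the same sign as $b(r)$. ∎

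*Proof of Theorem 3.1.* Intrinsic volumes are continuous and $M$ is monotone, so we may assume that $K$ is a full-dimensional polytope. Let $f=\xi*\varphi_t$, with $\xi$ on $K$. The integral of $\eta(f)$ over $K$ is at most $\mu_n(K)$.

Up to null sets, the complement of $K$ is partitioned by the sets $G+\mathcal N_G$, where $G$ is a proper face and $\mathcal N_G$ is its outer normal cone. Let $G$ have codimension $j$, and let $x\in G$. Apply Lemmas 2.1 and 3.2 on each ray of $x+\mathcal N_G$. This gives
$$\int_{x+\mathcal N_G}\eta(f)\le e^{j/2}\int_{\mathcal N_G}e^{-\|y\|^2/2\nu}dy=(2\pi e\nu)^{j/2}\omega_G,$$
where $\omega_G$ is the normalized external angle at $G$. Now integrate over $x\in G$ and sum over faces, using $\mu_{n-j}(K)=\sum_{\operatorname{codim}G=j}\omega_G\mathrm{Vol}_{n-j}(G)$ [13, Chapter 4]. ∎

## 4 Properties of $s(\sigma,\rho)$

We cut codewords at places where the battery is certainly full. Let $k=\lfloor2\sigma\rfloor+1$. A *marker* is a string of $k$ symbols that all satisfy $x_i^2\le1/2$.

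An admissible string followed by a marker is admissible. Every nonempty suffix $I$ of the result has $\sum_I(x_i^2-1)<0$, because $\sigma-k/2<0$. So any admissible string may follow it, and the constraints on windows crossing the junction hold strictly.

Fix $N\ge1$ with $N\equiv1\pmod k$. Divide the positions after $N$ into consecutive *slots* of length $k$, and put $m_j=N+jk$ for $j\ge1$. Define:

- $F_j$, the set of $x\in\mathcal S_{m_j}$ whose first slot holding a marker is slot $j$. Its elements are called *blocks*.
- $T_n$, the set of $x\in\mathcal S_n$ in which no complete slot holds a marker.
- $a_j$, the area of $F_j\cap\partial\mathcal S_{m_j}$.

We then have the disjoint decomposition
$$\mathcal S_n=T_n\cup\bigcup_{m_j\le n}F_j\times\mathcal S_{n-m_j},\tag{4.1}$$
with the conventions $V_0=M(\mathcal S_0)=1$ and $A_0=0$. In this section and the next, implied constants may depend on $\sigma$ but not on $N$.

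**Theorem 4.1.** *The limit $s$ exists, and $0<s\le(\sigma+1)^{-1/2}$. With $p_j=\mathrm{Vol}(F_j)e^{-vm_j}$, we have*
$$\sum_jp_j=1,\qquad\sum_ja_je^{-vm_j}=s\sum_jm_jp_j=sN+O(1).\tag{4.2}$$

The proof rests on the following tail bounds.

**Lemma 4.2** (Proof in Appendix A)**.** *There is $\vartheta=\vartheta(\sigma)<1$ such that the following hold.*

1. *$1\le V_ne^{-vn}=O(1)$.*
2. *Given $q$ disjoint windows of length $k$, the set of $x\in\mathcal S_n$ having a coordinate of modulus greater than $1/4$ in each of them has volume at most $\vartheta^qV_n$.*
3. *$\mathrm{Vol}(F_j)\le\vartheta^{j-1}V_{m_j}$ and $a_j\le2m_j\vartheta^{j-1}V_{m_j}$. For fixed $N$, the volume of $T_n$ and the area of $T_n\cap\partial\mathcal S_n$ are exponentially small compared with $e^{vn}$.*

*Proof of Theorem 4.1.* Put $u_n=V_ne^{-vn}$ and $u_n'=A_ne^{-vn}$. No constraint crossing a junction is tight, so (4.1) gives
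$$u_n=\tau_n+\sum_{m_j\le n}p_ju_{n-m_j},\qquad u_n'=\tau_n'+\sum_{m_j\le n}a_je^{-vm_j}u_{n-m_j}+\sum_{m_j\le n}p_ju'_{n-m_j},$$
where $\tau_n$ and $\tau'_n$ are summable. For $0<z<1$, the first equation says
$$\Big(1-\sum p_jz^{m_j}\Big)\sum u_nz^n=\sum\tau_nz^n.$$
Since $u_n\ge1$, letting $z\uparrow1$ shows that $\sum p_j=1$.

Every $p_j$ is positive, and $\gcd(m_1,m_2)=1$. By Lemma 4.2, the mean $\bar m=\sum m_jp_j$ is $N+O(1)$. The renewal theorem [14, Chapter XIII] says that the probability of a renewal at time $n$ tends to $1/\bar m$. Hence $u_n$ tends to some $u_\infty\ge1$.

The sequence $u_n'$ is the convolution of these renewal probabilities with a sequence tending to $u_\infty\sum a_je^{-vm_j}$. So $u_n'/n\to u_\infty\sum a_je^{-vm_j}/\bar m$, which proves the existence of $s$ and (4.2).

The face $x_1^2=\sigma+1$ shows that $a_1>0$, so $s>0$. Finally, $\mathcal S_n$ contains the centered ball of radius $\sqrt{\sigma+1}$, so $nV_n\ge\sqrt{\sigma+1}\,A_n$. ∎

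## 5 The low noise regime

**Theorem 5.1.** *As $t\to0$, we have $\lim_n\frac1n\log M(\mathcal S_n)=v+\alpha_*st+o(t)$.*

By (2.1), this is the statement in the introduction.

*Proof.* We let $N$ grow slowly as $t\to0$. Blocks are then long enough for the cuts to cost little, and short enough for the corners of $\mathcal S_{m_j}$ to be negligible. Set
$$L=\lceil\log(1/t)\rceil,\qquad L^{12}\le N<L^{12}+k,\qquad R=L^7,\qquad\delta=Rt.$$
The blocks with $j\le L^2$ are *short*; they have length $m_j=(1+o(1))N$. Let $F_j^-$ be the set of $x\in F_j$ such that $\big||x_i|-1/\sqrt2\big|>\delta$ for all $i>N$.

We use three lemmas. Write $\mathcal J_R$ for the integral defining $\mathcal J$, restricted to $[-R,R]$. Let $\alpha_R$ be the supremum of $\mathcal J_R$ over all half-line mixtures.

**Lemma 5.2** (Proof in Appendix B.1)**.** *We have $0<\alpha_*\le\sqrt{\pi e/2}$, and $\alpha_R\to\alpha_*$ as $R\to\infty$.*

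**Lemma 5.3** (Proof in Appendix B.2)**.** *For small $t$, we have $\sum_{j>L^2}M(F_j)e^{-vm_j}\le t^2$ and $\sup_nM(T_n)e^{-vn}<\infty$.*

**Lemma 5.4** (Proof in Appendix B.3)**.** *Fix a profile $w$. Uniformly for $j\le L^2$,*
$$M(F_j)\le\mathrm{Vol}(F_j)+(\alpha_*+o(1))\,ta_j+O(L^9tV_{m_j}),$$
$$M(F_j^-)\ge\mathrm{Vol}(F_j)+(\mathcal J(w*\varphi)-o(1))\,ta_j-O(L^9tV_{m_j}).$$
*The error terms in the second line may depend on $w$.*

Multiply these bounds by $e^{-vm_j}$ and sum over short blocks. The last terms total $O(L^{11}t)=o(tN)$. Lemmas 4.2 and 5.3 control the remaining blocks. Since $w$ is arbitrary, (4.2) gives
$$\sum_jM(F_j)e^{-vm_j}\le1+(\alpha_*s+o(1))tN,\qquad\sum_{j\le L^2}M(F_j^-)e^{-vm_j}\ge1+(\alpha_*s-o(1))tN.\tag{5.1}$$
We now use these sums as Shannon [1] used the characteristic equation for symbols of unequal duration. Fix $\epsilon>0$, and note that $tN\to0$.

*Upper bound.* Let $\lambda=v+(\alpha_*s+\epsilon)t$. Since $m_j\ge N$, (5.1) gives $\sum_jM(F_j)e^{-\lambda m_j}<1$ for small $t$. By (2.3) and (4.1),
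$$M(\mathcal S_n)\le M(T_n)+\sum_{m_j\le n}M(F_j)M(\mathcal S_{n-m_j}).$$
Lemma 5.3 and induction show that $M(\mathcal S_n)e^{-\lambda n}$ is bounded in $n$. So the limit in the theorem is at most $\lambda$.

*Lower bound.* Let $\lambda=v+(\alpha_*s-\epsilon)t$. For small $t$, (5.1) gives $\sum_{j\le L^2}M(F_j^-)e^{-\lambda m_j}>1$. Choose input laws $P_j$ on $F_j^-$ whose output entropies $h_j$ satisfy $\sum_{j\le L^2}e^{h_j-\lambda m_j}\ge1$.

Raise this inequality to the power $q$, and group the terms by total length. For some $n\in[qN,2qN]$,
$$\mathcal Z:=\sum_{m_{j_1}+\dots+m_{j_q}=n}e^{h_{j_1}+\dots+h_{j_q}}\ge\frac{e^{\lambda n}}{2qN}.$$
Draw $J=(J_1,\dots,J_q)$ with probability proportional to its term in $\mathcal Z$. Given $J$, send independent blocks with laws $P_{J_1},\dots,P_{J_q}$. This input lies in $\mathcal S_n$, and
$$h(Y)=h(Y|J)+H(J)-H(J|Y)=\log\mathcal Z-H(J|Y).$$

Given $J_1,\dots,J_{i-1}$, estimate $J_i$ by the first slot of the $i$-th block in which $Y$ holds a marker. The estimate is correct unless one of $kL^2$ noise samples exceeds $\delta$ in modulus. This has probability at most $2kL^2e^{-R^2/2}$. Fano's inequality gives $H(J|Y)\le qt^2$ for small $t$. Letting $q\to\infty$, we find that the limit is at least $\lambda-t^2$. ∎

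## 6 The cost of a finite battery

Put $\gamma=1/(1+\nu)$ and $\tilde Y=\sqrt\gamma X+\sqrt{1-\gamma}\,Z$. Let $G_n$ be the standard Gaussian measure on $\mathbb R^n$. Expanding the entropy of $\tilde Y$ in (2.1) gives
$$\Delta=\lim_n\frac1n\inf_{X\in\mathcal S_n}\Big[D(\tilde Y\|G_n)+\frac\gamma2\big(n-\mathbb E\|X\|^2\big)\Big].\tag{6.1}$$

We expand in Hermite polynomials, as is done for scalar inputs in [15]. Let $H_{\mathbf a}$ be the products of monic Hermite polynomials, so that $\int H_{\mathbf a}^2\,dG_n=\mathbf a!$ and
$$\mathbb E[H_{\mathbf a}(\tilde Y)\mid X]=\gamma^{|\mathbf a|/2}H_{\mathbf a}(X).$$
For bounded $X$, the law of $\tilde Y$ has a bounded density $1+u_\gamma$ with respect to $G_n$, and
$$u_\gamma=\sum_{\mathbf a\ne0}\gamma^{|\mathbf a|/2}\,\frac{\mathbb EH_{\mathbf a}(X)}{\mathbf a!}\,H_{\mathbf a}\quad\text{in }L^2(G_n).\tag{6.2}$$
Also $D(\tilde Y\|G_n)=\int\psi(u_\gamma)\,dG_n$, where $\psi(u)=(1+u)\log(1+u)-u\le u^2$.

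Call a random vector $X\in\mathbb R^N$ *balanced* if its law is invariant under sign changes, $\mathbb EX_i^2=1$ for all $i$, and concatenations of independent copies are admissible. For a balanced vector, (6.1) gives
$$\Delta\le D(\tilde Y\|G_N)/N,\tag{6.3}$$
and all terms of (6.2) with $|\mathbf a|\le3$ vanish.

**Theorem 6.1.** *For an absolute constant $c_0$, we have $\frac1{128}\gamma^4(1+\sigma)^{-2}\le\Delta\le c_0\gamma^4(1+\sigma)^{-2}$.*

*Proof.* Implied constants in this proof are absolute. We need one lemma for each inequality.

**Lemma 6.2** (Proof in Appendix C.1)**.** *There is a stationary process $(X_i,B_i,W_i)$ with $B_i\in[0,\sigma]$, $W_i\in[0,1]$ and $X_i^2-1=B_i-B_{i-1}-W_i$, such that for every $N$,*
$$\Delta\ge\frac1ND(\tilde Y_1^N\|G_N)+\frac\gamma2\,\mathbb EW_0.$$

**Lemma 6.3** (Proof in Appendix C.2)**.** *There is a balanced vector, of length $N$ with $1/N=O((1+\sigma)^{-2})$, for which $u_{1/2}=O(1)$ uniformly. Moreover, $\frac12\log2\pi e-v=O((1+\sigma)^{-2})$.*

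*Lower bound.* Take the process of Lemma 6.2 and $N=\lceil(1+\sigma)^2\rceil$. Define
$$P(y)=(\|y\|^2-N)^2-4(\|y\|^2-N)-2N=\sum_iH_4(y_i)+2\sum_{i<j}H_2(y_i)H_2(y_j).$$
Then $P\ge-2(N+2)$, $\int P\,dG_N=0$ and $\int P^2dG_N=8N(N+2)$.

Write $\|X_1^N\|^2-N=b-\overline W$, where $b=B_N-B_0$ and $\overline W=\sum_{i=1}^NW_i$. We have $|b|\le\sigma$, $\mathbb Eb=0$ and $0\le\overline W\le N$. Hence
$$\mathbb EP(X_1^N)\le\sigma^2+(N+2\sigma+4)\,\mathbb E\overline W-2N\le-N+2(N+2)\,\mathbb E\overline W.$$

Let $\lambda=\gamma^2/(16(N+2))$. Since $-\lambda P\le1$, we have $e^{-\lambda P}\le1-\lambda P+\lambda^2P^2$. The variational formula for relative entropy now gives
$$D(\tilde Y_1^N\|G_N)\ge-\lambda\gamma^2\,\mathbb EP(X_1^N)-8N(N+2)\lambda^2\ge\frac{N\gamma^4}{32(N+2)}-\frac{\gamma^4}8\,\mathbb E\overline W.$$
The term $\frac\gamma2\mathbb EW_0$ in Lemma 6.2 absorbs the last term. Finally, $N+2\le4(1+\sigma)^2$.

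*Upper bound.* If $\gamma\le1/2$, use the vector of Lemma 6.3. By (6.2) and (6.3),
$$N\Delta\le\int u_\gamma^2\,dG_N\le(2\gamma)^4\int u_{1/2}^2\,dG_N=O(\gamma^4).$$
If $\gamma>1/2$, the lower bound in (1.2) gives $\Delta\le\frac12\log2\pi e-v$, and Lemma 6.3 applies again. ∎

## 7 The high noise regime

**Theorem 7.1.** *As $\gamma\to0$, we have $\Delta/\gamma^4\to\beta(\sigma)$.*

*Proof. Lower bound.* Take a sequence $\gamma\to0$ along which $\Delta/\gamma^4$ tends to its lower limit. The processes of Lemma 6.2 take values in a fixed compact set, so we may assume that they converge weakly.

Theorem 6.1 gives $\mathbb EW_0=O(\gamma^3)$. The limit process therefore satisfies $X_i^2=1+B_i-B_{i-1}$, and $B$ is $\sigma$-admissible. For this limit, $\mathbb EH_4(X_i)=\kappa_0-2$, and $\mathbb E[H_2(X_i)H_2(X_j)]=\kappa_{j-i}$ when $i<j$.

Fix $N$, and let
$$p(y)=\frac{\kappa_0-2}{24}\sum_{i\le N}H_4(y_i)+\frac14\sum_{i<j\le N}\kappa_{j-i}H_2(y_i)H_2(y_j).$$
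Along our sequence, $\mathbb Ep(X_1^N)\to\|p\|^2$, where the norm is that of $L^2(G_N)$.

Use the test function $\phi=\gamma^2p\,\mathbf 1_{\|y\|\le\gamma^{-1/4}}$, which is uniformly $O(\gamma)$. Both $G_N$ and the law of $\tilde Y_1^N$ have Gaussian tails, uniformly in $\gamma$. Thus
$$\mathbb E\phi(\tilde Y_1^N)=\gamma^4\|p\|^2+o(\gamma^4),\qquad\log\int e^\phi dG_N=\tfrac12\gamma^4\|p\|^2+o(\gamma^4).$$
The variational formula and Lemma 6.2 give
$$\liminf\frac\Delta{\gamma^4}\ge\frac{\|p\|^2}{2N}=\frac{(\kappa_0-2)^2}{48}+\frac18\sum_{j=1}^{N-1}\Big(1-\frac jN\Big)\kappa_j^2.$$
As $N\to\infty$, the right side tends to $Q(B)\ge\beta(\sigma)$.

*Upper bound.* Let $B$ be $\sigma$-admissible with $Q(B)<\infty$, and take $k$ as in Section 4. Form a path of $N+2k$ steps. It moves linearly from $\mathbb EB_0$ to $B_0$ in $k$ steps, follows $B_1,\dots,B_N$, and returns linearly to $\mathbb EB_0$ in $k$ steps.

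The increments $\xi_i$ of this path have mean zero and are at least $-1$. Set $X_i=\pm\sqrt{1+\xi_i}$, with independent fair signs. The path stays in $[0,\sigma]$ and has equal, deterministic endpoints, so $X$ is balanced.

By (6.2), $u_\gamma/\gamma^2$ converges in $L^2$. Since $0\le\psi(u)\le u^2$ and $\psi(u)\sim u^2/2$ at $0$, dominated convergence gives
$$\lim_{\gamma\to0}\frac{D(\tilde Y\|G_{N+2k})}{\gamma^4}=\frac1{48}\sum_i(\mathbb E\xi_i^2-2)^2+\frac18\sum_{i<j}(\mathbb E\xi_i\xi_j)^2.$$
The middle $N$ increments contribute at most $NQ(B)$.

The covariance matrix of these $N$ increments has norm at most $\sum_{|j|<N}|\kappa_j|=O(\sqrt N)$. By Cauchy–Schwarz, their squared covariances with any one bounded variable therefore sum to $O(\sqrt N)$. So the terms involving the other $2k$ increments total $O(\sqrt N)$. Apply (6.3), let $N\to\infty$, and take the infimum over $B$. ∎

## 8 Conclusion

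We have found the leading term of the error in each of the expansions (1.3), for every battery size. At low noise it is determined by the surface area of $\mathcal S_n$. At high noise it is determined by the covariances of the symbol energies. Between these regimes, Theorem 6.1 gives the loss up to an absolute factor.

Some questions remain. We have not quantified the remainder $o(\sqrt\nu)$ in Theorem 5.1. We have no closed forms for $s$ and $\beta$ when $\sigma>0$. We also do not determine whether $\sigma^2\Delta$ converges as $\sigma\to\infty$ at fixed noise.

## Appendices

### A Proof of Lemma 4.2

1. The sequence $\log V_n$ is subadditive, so $V_n\ge e^{vn}$. The set of markers has volume $2^{k/2}$. Concatenating many elements of $\mathcal S_n$, each followed by a marker, gives $2^{k/2}V_n\le e^{v(n+k)}$.

2. Let $x$ be uniform on $\mathcal S_n$. Given the other coordinates, $x_i$ is uniform on a symmetric subinterval of $[-\sqrt{\sigma+1},\sqrt{\sigma+1}]$. So $|x_i|\le1/4$ has conditional probability at least $p=1/(4\sqrt{\sigma+1})$. Successive conditioning proves the claim with $\vartheta=1-p^k$.

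3. The volume bounds follow from parts 1 and 2. Let $\Gamma=F_j\cap\partial\mathcal S_m$, where $m=m_j$. Since $\mathcal S_m$ contains the unit ball, the set $\{\lambda x:x\in\Gamma,\ \frac12\le\lambda\le1\}$ has volume at least $a_j(1-2^{-m})/m\ge a_j/(2m)$. Its points have a coordinate of modulus greater than $1/4$ in each of the first $j-1$ slots, so part 2 bounds its volume. The same argument applies to $T_n\cap\partial\mathcal S_n$. ∎

### B Proofs for Section 5

#### B.1 Proof of Lemma 5.2

Lemma 3.2 with $j=1$, together with $\eta\le1$, gives $\alpha_*\le\sqrt{\pi e/2}$. Let $\Phi$ be the normal distribution function. Profiles approximating $\mathbf 1_{r>0}$ give $\alpha_*\ge\mathcal J(\Phi)=-\int\Phi\log\Phi>0$. Since $\mathcal J_R(w*\varphi)\to\mathcal J(w*\varphi)$ for each profile, $\liminf\alpha_R\ge\alpha_*$. It remains to prove that $\limsup\alpha_R\le\alpha_*$.

*Compactness.* A half-line mixture $g$ is nondecreasing on $(-\infty,0]$. Hence either $\eta(g)\le0$ on $[-R,0]$, or $\eta(g)\ge0$ on $(-\infty,-R]$. In both cases Lemma 3.2 gives $\int_{-R}^0\eta(g)\le\sqrt{\pi e/2}<3$.

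For large $R$, choose $g_R=\zeta_R*\varphi$ with $\mathcal J_R(g_R)\ge\alpha_R-1/R>0$. Then $\int_0^R(1-\eta(g_R))\le3$. Since $u\le3-\eta(u)$, the integral of $g_R$ over any unit subinterval of $[0,R]$ is at most $5$. So $\zeta_R$ gives each such interval mass at most $15$.

There is also $r'\in[R-1,R]$ with $g_R(r')\le5$. For $r\le r'\le z$ we have $\varphi(r-z)\le e^{-(r'-r)^2/2}\varphi(r'-z)$. So the mass of $\zeta_R$ beyond $R$ contributes at most $5e^{-(r'-r)^2/2}$ to $g_R(r)$.

Pass to a sequence that realizes $\limsup\alpha_R$ and along which $\zeta_R|_{[0,R]}$ converges vaguely to some $\zeta$. The masses of $\zeta$ on unit intervals are bounded, and $g_R\to g=\zeta*\varphi$ pointwise. For $r<0$ we have $g_R(r)\le g_R(0)e^{-r^2/2}$. Dominated convergence on $r<0$ and Fatou's lemma on $r>0$ give
$$\mathcal J(g)\ge\limsup\alpha_R.$$
The function $g$ is bounded, and on bounded intervals $1-\eta(u)$ is at least a constant times $(u-1)^2$. Hence $g-1\in L^2(0,\infty)$.

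*Passing to a profile.* Let $\chi$ equal $1$ on $(-\infty,2a]$, equal $0$ on $[3a,\infty)$, and be linear in between. Put $\tilde\zeta=\chi\zeta+(1-\chi)\,dz$ and $\tilde g=\tilde\zeta*\varphi$. Then $\tilde g=\chi g+1-\chi+e$, where
$$e(r)=\int(\chi(z)-\chi(r))\,\varphi(r-z)\,(\zeta(dz)-dz)=O\big(a^{-1}e^{-\operatorname{dist}(r,[2a,3a])^2/4}\big).$$

Let $a\to\infty$. On $(-\infty,a]$ we have $\tilde g=g+e$, and $\int_{-\infty}^a|e|^{1/2}\to0$. Hölder continuity gives $\int_{-\infty}^a|\eta(\tilde g)-\eta(g)|\to0$. On $[a,\infty)$,
$$0\le1-\eta(\tilde g)\le(\tilde g-1)^2\le2(g-1)^2+2e^2,$$
and the integral of the right side over $[a,\infty)$ tends to $0$. Thus $\mathcal J(\tilde g)\ge\mathcal J(g)-o(1)$.

Finally, fix $a$ and convolve $\tilde\zeta$ with a smooth probability density supported in $[0,\epsilon]$. The result is a profile $w$. As $\epsilon\to0$, we have $w*\varphi\to\tilde g$ pointwise, and $w*\varphi-\mathbf 1_{r>0}$ has uniform Gaussian tails. So $\mathcal J(w*\varphi)\to\mathcal J(\tilde g)$, and $\alpha_*\ge\mathcal J(g)$. ∎

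#### B.2 Proof of Lemma 5.3

We begin with an estimate that is used again below. Let $F\subset\mathcal S_m$, with $m\le2N$. Let $f=\xi*\varphi_t$, where $\xi$ is a measure on $F$ of mass $e^{O(m)}$. Such measures suffice in (2.2), since the second moment bound gives $M(F)=e^{O(m)}$. For small $t$,
$$\int_{\operatorname{dist}(y,F)>\delta}|\eta(f(y))|\,dy\le t^2.\tag{B.1}$$

To see this, let $d=\operatorname{dist}(y,F)>\delta$. Since $mL=o(R^2)$, we have $f(y)\le e^{O(mL)}e^{-d^2/2t^2}\le e^{-d^2/4t^2}$. Hence $|\eta(f)|\le2\sqrt f\le2e^{-R^2/16}e^{-d^2}$. As $d^2\ge\|y\|^2/2-\sigma-m$, the integral of $e^{-d^2}$ is $e^{O(m)}$. This proves (B.1).

It follows that $M(F)$ exceeds the volume of the $\delta$-neighborhood of $F$ by at most $t^2$. In particular,
$$M(\mathcal S_N)\le(1+\delta)^NV_N+t^2=O(e^{vN}).$$
Also, $\limsup_{t\to0}M(F)\le\mathrm{Vol}(F)$ for each fixed compact $F\subset\mathcal S_m$.

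Let $K_q$ be the set of $x\in\mathcal S_{qk}$ having a coordinate of modulus at least $1/2$ in each of its $q$ consecutive groups of $k$ symbols. By Lemma 4.2, we can fix $q=q(\sigma)$ such that $\mathrm{Vol}(K_q)\le\frac14e^{vqk}$. Then $M(K_q)\le\frac12e^{vqk}$ for small $t$.

Now $F_j\subset\mathcal S_N\times K_q^{\lfloor(j-1)/q\rfloor}\times\mathcal S_i$ for some $i\le qk$. By (2.3), $M(F_j)e^{-vm_j}=O(2^{-j/q})$. The sum over $j>L^2$ is therefore $o(t^2)$. The same product bound applies to $T_n$ for $n\ge N$. ∎

#### B.3 Proof of Lemma 5.4

Write $F=F_j$, $m=m_j$, $a=a_j$ and $\Gamma=F\cap\partial\mathcal S_m$. For a window $I$, put $r_I=\sqrt{\sigma+|I|}$ and $d_I(y)=r_I-\|y_I\|$.

Call the sets $\{d_I=0\}$ *power walls*, and the sets $\{|y_i|=1/\sqrt2\}$ with $i>N$ *marker walls*. The distance from $y$ to the power wall of $I$ is $|d_I(y)|$. Membership in $F$ depends only on the position of a point relative to each wall.

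**Step 1: the exceptional set.** Let $K=(1+10\delta)\mathcal S_m$, which has volume at most $2V_m$. Let $E$ be the set of points of $K$ within $10\delta$ of a marker wall, or within $10\delta$ of two distinct power walls. We claim that
$$\mathrm{Vol}(E)=O(L^9tV_m).\tag{B.2}$$

Let $y$ be uniform on $K$, and let $A$ be a nonempty set of indices. Given $y_{A^c}$, the section of $K$ is convex and symmetric. So the conditional density of $\|y_A\|$ is $r^{|A|-1}$ times a nonincreasing function. It is therefore at most $|A|/r$ at $r$.

Consequently, $y$ lies within $10\delta$ of a given marker wall with probability $O(\delta)$. For a given power wall, the probability is $O(m\delta)$.

Now suppose that $y$ is within $10\delta$ of the walls of two distinct windows $I$ and $J$. We may assume that $A=J\setminus I$ is nonempty. Since $y\in K$,
$$\|y_A\|^2=\|y_J\|^2-\|y_{I\cap J}\|^2\ge|A|-O(m\delta)\ge1/2.$$
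Given $y_{A^c}$, closeness to the wall of $J$ then confines $\|y_A\|$ to an interval of length $O(\delta\sqrt m)$ in $[1/\sqrt2,\infty)$. This has conditional probability $O(m^2\delta)$. Closeness to the wall of $I$ depends only on $y_{A^c}$, so the pair has probability $O(m^3\delta^2)$.

There are at most $kL^2$ marker walls and at most $m^4$ pairs of windows. The total probability is $O(L^2\delta+m^7\delta^2)=O(L^9t)$, which proves (B.2).

**Step 2: the boundary layer.** Let $\Gamma'$ be the set of points of $\Gamma$ at distance more than $6\delta$ from all walls but one, and let $a'$ be its area.

Move the regular points of $\Gamma\setminus\Gamma'$ along their outer normals by distances in $[0,\delta]$. By convexity of $\mathcal S_m$, this map is injective and has Jacobian at least $1$. Its image lies in $E$. Hence
$$0\le t(a-a')\le\delta(a-a')\le\mathrm{Vol}(E).\tag{B.3}$$

For $x\in\Gamma'$ on the wall of $I$, let $u(x)$ be the inner unit normal. Define
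$$\Omega=\{x+ru(x):x\in\Gamma',\ |r|\le2\delta\}.$$
A point $y=x+ru(x)$ of $\Omega$ is more than $4\delta$ from every other wall. So it determines $I$, $r=d_I(y)$ and $x$. It belongs to $F$ exactly when $r\ge0$. The Jacobian in these coordinates is
$$\jmath(r)=(1-r/r_I)^{|I|-1}=1+O(m\delta).$$

Let $F^\circ$ be the set of points of $F$ at distance more than $2\delta$ from every wall. It is disjoint from $\Omega$. We claim that
$$\{y:\operatorname{dist}(y,F)\le\delta\}\subset F^\circ\cup\Omega\cup E.\tag{B.4}$$

Take $y\notin E$ in the left side, and take $z\in F$ within $2\delta$ of $y$. Note that $y\in K$. If no wall is within $2\delta$ of $y$, then $y\in F^\circ$. Otherwise one power wall is within $2\delta$, and all other walls are farther than $10\delta$. The projection $x$ of $y$ onto that wall is more than $8\delta$ from the other walls, and within $4\delta$ of $z$. So $x$ is on the same side of each of them as $z$. Thus $x\in\Gamma'$ and $y\in\Omega$.

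**Step 3: the upper bound.** Let $f=\xi*\varphi_t$, with $\xi$ on $F$ of mass at most $M(F)$. By (B.1), (B.4) and $\eta\le1$,
$$\int\eta(f)\le\mathrm{Vol}(F)+\int_\Omega(\eta(f)-\mathbf 1_F)+\mathrm{Vol}(E)+t^2.$$

For $x\in\Gamma'$, the set $F$ lies in the supporting half-space of $\mathcal S_m$ at $x$. Lemma 2.1 therefore gives
$$\int_{-2\delta}^{2\delta}\big(\eta(f(x+ru))-1\big)\,dr\le t\alpha_{2R}-2\delta.$$
This integrand is nonpositive, so
$$\int_{-2\delta}^{2\delta}(\eta(f)-\mathbf 1_{r>0})\,\jmath\,dr\le(t\alpha_{2R}-2\delta)\min\jmath+2\delta\max\jmath=t\alpha_{2R}+O(m\delta^2).$$
The right side is $(\alpha_*+o(1))t$ by Lemma 5.2. Integrating over $\Gamma'$ and using (B.2) proves the first inequality of the lemma.

**Step 4: the lower bound.** Let $g=w*\varphi$. Let $\xi$ have density $w(\min_Id_I/t)$ on $F_j^-$, and zero elsewhere. Then $f=\xi*\varphi_t$ satisfies $0\le f\le\|w\|_\infty$, so $\eta(f)=O(1)$. In computing $f(y)$, we may restrict the noise to $\|Z\|\le R$. The error is $O(2^{m/2}e^{-R^2/4})=o(t^2)$.

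If $y\in F^\circ$, the density equals $1$ throughout the ball of radius $\delta$ about $y$, once $R$ is large. Hence $\eta(f(y))\ge1-t^2$.

Now let $y=x+ru\in\Omega$, with $x$ on the wall of $I$, and let $\|z\|\le R$. The point $y+tz$ is within $3\delta$ of $x$, and more than $3\delta$ from every other wall. So the density there is $w(d_I(y+tz)/t)$. Since $\|y_I\|\ge1/2$, Taylor's formula gives
$$d_I(y+tz)=r+t\langle z,u\rangle+O(\delta^2).$$
As $w$ is Lipschitz, $f(y)=g(r/t)+O(R^2t)$. Hölder continuity gives $\eta(f(y))=\eta(g(r/t))+O(R\sqrt t)$. Therefore
$$\int_{-2\delta}^{2\delta}(\eta(f)-\mathbf 1_{r>0})\,\jmath\,dr=t\mathcal J_{2R}(g)+O(\delta R\sqrt t+m\delta^2)=(\mathcal J(g)+o(1))t.$$

Combining these estimates with (B.1) and (B.4), we obtain
$$\int\eta(f)\ge\mathrm{Vol}(F)+(\mathcal J(g)-o(1))\,ta'-O\big(\mathrm{Vol}(E)+t^2V_m\big).$$
The second inequality of the lemma follows from (2.2), (B.2) and (B.3). ∎

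### C Proofs for Section 6

#### C.1 Proof of Lemma 6.2

Choose inputs on $\mathcal S_n$ that are asymptotically optimal in (6.1). Put $B_0=0$ and
$$B_i=\max(0,B_{i-1}+X_i^2-1),\qquad W_i=B_i-B_{i-1}-(X_i^2-1).$$
Then $B_i\in[0,\sigma]$ and $W_i\in[0,1]$. Also $n-\|X\|^2\ge\sum_iW_i-\sigma$.

Relative entropy with respect to a product measure is superadditive. Splitting the windows of length $N$ into $N$ families of disjoint windows gives
$$\sum_{i=0}^{n-N}D(\tilde Y_{i+1}^{i+N}\|G_N)\le N\,D(\tilde Y_1^n\|G_n).$$

Extend each sequence $(X_i,B_i,W_i)$ by zeros, and shift it by a uniform random index in $\{1,\dots,n\}$. By compactness, these processes have a weak limit point as $n\to\infty$. It is stationary and satisfies the stated relation. Convexity and lower semicontinuity of relative entropy give the inequality for every $N$. ∎

#### C.2 Proof of Lemma 6.3

If $\sigma<20$, take $N=1$ and $X=\pm1$, and use $v\ge\log2$. Otherwise let $N=\lfloor\sigma^2/128\rfloor\ge3$. Let $\Theta$ be uniform on the sphere of radius $\sqrt N$ in $\mathbb R^N$, and put $\Sigma_j=\sum_{i\le j}(\Theta_i^2-1)$.

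By exchangeability, $\Sigma_j/(N-j)$ is a martingale for $j<N$. The beta distribution gives $\mathbb E\Sigma_j^2=2j(N-j)/(N+2)\le N/2$. Doob's inequality therefore yields
$$\mathbb P\Big(\max_{j\le N/2}|\Sigma_j|>\sigma/4\Big)\le32N/\sigma^2\le1/4.$$
By time reversal, the event $\mathcal E_0=\{\max_{0\le j\le N}|\Sigma_j|\le\sigma/4\}$ has probability at least $1/2$.

*The balanced vector.* Let $X$ be $\Theta$ conditioned on the event
$$\mathcal E=\Big\{\max_{0\le j\le N}\Sigma_j-\min_{0\le j\le N}\Sigma_j\le\sigma/2\Big\}\supset\mathcal E_0.$$
Since $\Sigma_N=0$, this event is invariant under cyclic shifts. Thus $\mathbb EX_i^2=1$ for all $i$. The event is also invariant under sign changes. In a concatenation, the partial sums of $x_i^2-1$ stay in $[-\sigma/2,\sigma/2]$. So $X$ is balanced.

The output density of $X$ is at most twice that of $\Theta$. Bounds on the latter are standard in finite blocklength theory [16]; here is a proof. Let $\pi_N$ be the $\chi^2_N$ density, and send $X'\sim G_N$ through the channel with $\gamma=1/2$. By Bayes' rule, the output density of $\Theta$ relative to $G_N$ at $y$ is the conditional density of $\|X'\|^2$ at $N$ given $\tilde Y=y$, divided by $\pi_N(N)$.

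Given $y$, the variable $2\|X'\|^2$ is the sum of a $\chi^2_{N-1}$ variable and an independent one. The ratio is therefore at most $2\sup\pi_{N-1}/\pi_N(N)$. This is $O(1)$ by Stirling's formula.

*The volume.* Consider concatenations of $q$ vectors $\sqrt{1+e_i/N}\,\theta^{(i)}$, where $\theta^{(i)}\in\mathcal E_0$ and $e_1+\dots+e_i\in[0,\sqrt N]$ for every $i$. Then $|e_i|\le\sqrt N$.

Each partial sum of $x_l^2-1$ differs from a point of $[0,\sqrt N]$ by at most $(1+3^{-1/2})\sigma/4<0.4\sigma$. Since $\sqrt N<\sigma/11$, these partial sums lie in an interval of length less than $\sigma$. So the concatenations belong to $\mathcal S_{qN}$.

By Stirling's formula, $\pi_N\ge cN^{-1/2}$ on $[N-\sqrt N,N+\sqrt N]$, for an absolute $c>0$. Under $G_N$, radius and direction are independent. Our set therefore has Gaussian measure at least $(c/2)^q$. On this set $\|x\|^2\ge qN$, so the Gaussian density is at most $(2\pi e)^{-qN/2}$. It follows that
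$$V_{qN}\ge(c/2)^q(2\pi e)^{qN/2},$$
and hence $v\ge\frac12\log2\pi e-O(1/N)$. ∎
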